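# Exponential speedup of the SWAP algorithm for mean-field hard spheres in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of polydisperse hard spheres in $d=2,\dots,8$ suggest that the swap Monte Carlo algorithm (SWAP) postpones the dynamical transition by a few percent as $d\to\infty$, with a speedup that shrinks with $d$. We prove that deeper in the glassy regime the speedup grows exponentially with $d$. For mean-field (Mari–Kurchan) hard spheres at rescaled packing fraction $\hat\varphi=2^d\varphi/d$ above an absolute constant, standard dynamics has $\ln\tau_\alpha\ge c\hat\varphi^3d$, whereas SWAP has $\ln\tau_\alpha\le(2\hat\varphi+o(1))d$. For binary mixtures the SWAP exponent is exactly $\hat\varphi$. For an observation time $e^{bd}$ with $b$ large, SWAP therefore raises the glass transition density by a factor at least of order $b^{2/3}$. The bounds hold in the thermodynamic limit, with all particles free to move.

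*Introduction –* Exchanging the diameters of two particles is a simple Monte Carlo move [1], yet it accelerates the equilibration of polydisperse glass formers by many orders of magnitude [2]. Replica [4], mode-coupling [5] and stability [6] arguments attribute this gain to a shift of the dynamical transition. An effect on activated relaxation has also been argued for [7].

Berthier, Charbonneau and Kundu [3] asked whether the gain survives in the mean-field limit. Their simulations up to $d=8$ give a relative shift of the transition that extrapolates to about $0.037$. They also give a speedup, at fixed relaxation time, that falls roughly exponentially with $d$. Beyond the reach of standard dynamics, their estimates rely on extrapolating fitted relaxation times.

That regime is also poorly controlled in theory. Dynamical mean-field theory predicts arrest at $\hat\varphi\simeq4.8$ for monodisperse spheres [8], but it does not give the lifetime of the arrested state. Simulations show that hopping is suppressed as $d$ grows [9,10]. Charbonneau and Michelen recently proved that a tracer among *frozen* obstacles is trapped once the rescaled density exceeds a constant [11], but mobile neighbors can step aside. Ikeda and Zamponi conjecture that dynamics which switch interactions on and off remain ergodic to far higher densities than standard dynamics [12].

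Here we bound both relaxation times in the Mari–Kurchan (MK) model [13], the setting of the mean-field theory of SWAP [4]. To our knowledge, this is the first proof that SWAP accelerates a hard-sphere glass former by a factor that diverges with $d$.

*Model –* Consider $N$ spheres in a periodic cube $\mathbb T$ of volume $N/\rho$. We choose the unit of length so that the largest diameter is $\sigma_{\max}=\sqrt d$. The law of $\sigma/\sigma_{\max}$ does not depend on $d$ and is of one of two types:

- **(C)** It has a continuous positive density on an interval with upper end $1$. This includes the law $P(\sigma)\propto\sigma^{-3}$ of Ref. [3], at any nonzero polydispersity.
- **(B)** It takes two values.

Each pair carries a frozen shift $A_{ij}=-A_{ji}$. The separation $y_{ij}=x_j-x_i+A_{ij}$ must satisfy $|y_{ij}|\ge\sigma_{ij}=(\sigma_i+\sigma_j)/2$. We use the usual planted equilibrium measure $\pi$ [4,9]. Positions and diameters are drawn independently, and each shift is then uniform among the values that avoid overlap.

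With $V(r)$ the volume of a ball of radius $r$, we keep $\hat\varphi=\rho\langle V(\sigma)\rangle/d$ fixed. All statements hold for sufficiently large $d$ and for $N\ge N_0(d)$.

In standard dynamics, each particle attempts at unit rate a step drawn uniformly from a centered cube of side $\ell$. We allow $d^{-10}\le\ell/\sigma_{\max}\le2/d$, so steps have length at most $1$. In SWAP, each particle also attempts at unit rate to exchange its diameter with a uniformly chosen partner. Moves are accepted if they create no overlap.

At fixed polydispersity and large $d$, the biggest spheres carry the packing fraction and much smaller ones barely interact. We therefore weight the overlap by volume,

$$Q(t)=\frac{\mathbb E\big[\sigma_1(0)^d\,\Theta(r-|x_1(t)-x_1(0)|)\big]}{\langle\sigma^d\rangle},$$

for any $r\in[1,\sigma_{\max}]$. The relaxation time $\tau_\alpha$ is the first time at which $Q\le e^{-1}$.

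We call a sphere *large* if $\sigma\ge\sigma_{\max}(1-1/d)$. The excess chemical potential of a sphere of diameter $\sigma_{\max}$, in thermal units, is $\mu=\rho\langle V((\sigma+\sigma_{\max})/2)\rangle$. It equals $(2\hat\varphi+o(1))d$ in case (C) and $(\hat\varphi+o(1))d$ in case (B).

*Results –* Standard dynamics is slower than any Arrhenius law in $\hat\varphi$.

**Theorem 1.** *There are absolute constants $c,C,\hat\varphi_0>0$ such that, for $\hat\varphi\ge\hat\varphi_0$ and all $t\geq 0$, standard dynamics satisfies*

$$\mathbb P\big(|x_1(t)-x_1(0)|\ge C/\hat\varphi\ \big|\ 1\text{ is large}\big)\le3e^{-d}+t\,e^{-2c\hat\varphi^3d}.$$

*Moreover, $\ln\tau_\alpha^{\rm std}\ge c\hat\varphi^3d$.*

The cube has a simple origin. A sphere displaced by a distance of order one overlaps the mean positions of order $\hat\varphi d$ neighbors. Each neighbor sits in a cage of size $1/\hat\varphi$, so moving it out of the way costs an entropy of order $\hat\varphi^2$.

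The difficulty is to show that the neighbors stay caged as well. We estimate the center of each cage from the estimated centers of the surrounding cages, and show that each iteration halves the Dirichlet form of the estimate. Recursive test functions were used for spins on trees in Refs. [14,15], and cage reconstruction in the MK model appears in Ref. [9].

SWAP avoids this barrier.

**Theorem 2.** *For every $\hat\varphi>0$, $\tau_\alpha^{\rm swap}\le d^{50}e^{\mu}$.*

A large sphere waits for a small partner that has room to grow. It then shrinks and diffuses away freely, much like the ghost particles of Ref. [12]. The proof is a path comparison in the spirit of Ref. [16]. The exponent cannot be improved in general.

**Theorem 3.** *In case (B), for $\hat\varphi\ge\hat\varphi_0$, $\ln\tau_\alpha^{\rm swap}=(\hat\varphi+o(1))d$.*

Theorems 1 and 2 give, for both types of mixture and $\hat\varphi\ge\hat\varphi_0$,

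$$\frac{\tau_\alpha^{\rm std}}{\tau_\alpha^{\rm swap}}\ge\exp\big[(c\hat\varphi^3-2\hat\varphi-o(1))\,d\big].\tag{1}$$

Above an absolute density, the speedup thus grows exponentially with dimension. This does not conflict with the decay observed in Ref. [3], where the relaxation time was held fixed instead of $\hat\varphi$.

The bounds also separate the densities that the two algorithms can reach. Within a time $e^{bd}$, SWAP relaxes at every $\hat\varphi<b/2$. Standard dynamics fails to relax at every $\hat\varphi>\max\{\hat\varphi_0,(b/c)^{1/3}\}$. For large $b$, the densities at which they fall out of equilibrium therefore obey

$$\varphi_g^{\rm swap}/\varphi_g^{\rm std}\ge\tfrac12c^{1/3}b^{2/3}.\tag{2}$$

The relative density gap survives as $d\to\infty$, and it grows without bound with $b$.

Finally, the MK reduced pressure is affine in $\hat\varphi$. The exponent $d^{-1}\ln\tau_\alpha^{\rm std}$ therefore outgrows the parabolic form in pressure that was used for extrapolation in Ref. [3].

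*Conclusion –* In high dimensions, SWAP replaces a barrier that is at least cubic in density by one that is at most linear. Its main benefit lies in the activated regime, and this benefit increases with $d$.

The theorems concern the MK model, whose equivalence with Euclidean spheres on exponentially long times is not established. They allow exchanges between any two diameters, whereas the simulations of Ref. [3] cap the difference. Our constants are far from optimal, so the bounds say nothing about $d\le8$, and they do not locate the dynamical transition. A matching upper bound on $\tau_\alpha^{\rm std}$ and a lower bound on $\tau_\alpha^{\rm swap}$ in case (C) are not proved here.

---

# Supplemental Information

## S1. Model parameters and local structure

In case (C), write $\sigma=\sigma_{\max}(1-x/d)$ and let $P_1$ be the density of $\sigma/\sigma_{\max}$ at $1$. By dominated convergence, $\langle V(\sigma)\rangle$ and $\langle V((\sigma+\sigma_{\max})/2)\rangle$ are asymptotic to $V(\sigma_{\max})P_1/d$ times $\int_0^\infty e^{-x}dx$ and $\int_0^\infty e^{-x/2}dx$, respectively. The large spheres have number fraction $\sim P_1/d$.

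This gives the stated value of $\mu$, and case (B) is immediate. In both cases, with $\rho_L$ the number density of large spheres,

$$\rho_LV(\sigma_{\max})=(\hat\varphi+o(1))d,\qquad\rho V(\sigma_{\max})=O(d^2),$$

and the large spheres carry a fraction at least $1-e^{-1}-o(1)$ of the particle volume.

Given the shifts and the unordered list of diameters, $\pi$ is uniform on allowed configurations. Both dynamics are therefore reversible. Let $P_t$ be the semigroup and

$$\mathcal E(F)=\tfrac12\,\mathbb E\sum_{\text{allowed moves}}\text{rate}\times\|\text{change of }F\|^2$$

the Dirichlet form. The spectral theorem gives

$$\mathbb E\|F(t)-F(0)\|^2\le2t\,\mathcal E(F),\qquad\mathcal E(P_tF)\le\frac{\mathbb E\|F\|^2}{2t}.\tag{S1}$$

Given the diameters, the $y_{ij}$ with $i<j$ are independent and uniform outside the excluded balls. As $N\to\infty$, the neighborhood of a particle to any finite depth and range thus converges in total variation to a Poisson tree. The children $(y,\sigma)$ of a vertex $o$ have intensity $\rho\,dy\,P(d\sigma)$ on $|y|\ge(\sigma_o+\sigma)/2$, and they carry independent subtrees.

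Until Section S4 we keep only large spheres, for which $d-2\le\sigma_{oj}^2\le d$. Define the gap of a child by $h=(|y|^2-\sigma_{oj}^2)/2\ge0$. Given the diameters, the direction of $y$ is uniform and $h$ has intensity

$$\nu(h)=\rho_LV(\sigma_{\max})\Big(\frac{\sigma_{oj}^2+2h}{d}\Big)^{d/2-1},\qquad\frac{\hat\varphi d}{3}\le\nu(h)\le2\hat\varphi d\,e^h.$$

A child is *in range* if $|y|\le\sqrt d+12$. The mean number of such children is $e^{O(\sqrt d)}$.

Set

$$w=K/\hat\varphi,\qquad a=w/16,\qquad n=\hat\varphi wd=Kd.$$

We first choose the absolute constant $K$ large, then $\hat\varphi_0$ large so that $w$ is small, then $d$ large. Below, $C$ denotes absolute constants that do not depend on $K$ or $\hat\varphi$.

If $y$ is uniform on a sphere of radius at most $\sqrt{2d}$, then $\mathbb Ee^{y\cdot v}\le e^{|v|^2}$. Writing $\int$ for integration against the intensity of children in range, we obtain

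$$\int e^{-h/w}\le4n,\qquad\int e^{-(h+y\cdot v)/w}\le Cn,\tag{S2}$$

whenever $|v|\le w$ and $v$ is independent of $y$. We use the exponential and Mecke formulas for Poisson processes [17].

## S2. Cage centers

Fix a $C^3$ function $\psi$ that vanishes on $[4w,\infty)$, with $0\le\psi''\le1$, $\psi''=1$ on $[-5,3w]$, and $\psi''=0$ below $-6$. Then $\psi$ is nonnegative, convex and nonincreasing, and

$$|\psi'(g)|\le\min\{7,(4w-g)_+\},\qquad\psi(g)\le\min\{7(4w-g)_+,\tfrac12(4w-g)_+^2\}.$$

Let $G$ be a standard normal variable and define

$$2p=\mathbb P(G\ge5.1)-\mathbb P(|G|\ge7.9)>0,\qquad\kappa=\frac{pn}{200},\qquad W=\frac{p\hat\varphi d}{30}.$$

Each vertex, at position $x$, computes from its subtree a *message* $(m,f)$. Here $m\in[0,1]$ is a confidence and $f=x+\varepsilon$ is an estimated cage center, with $|\varepsilon|\le3$. At depth $0$ the message is $(1,x)$.

Given the depth-$k$ messages of its children, the root $o$ sees their centers at $z_j=x_o+y_j+\varepsilon_j$. *These points do not change when the root moves.* Put

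$$U(u)=\sum_jm_j\psi(g_j(u)),\qquad g_j(u)=\tfrac12\big(|z_j-u|^2-\sigma_{oj}^2\big).$$

A candidate center $\xi$ receives four scores:

$$\begin{aligned}q_1&=\kappa^{-1}\min_{|u-\xi|\le a}\lambda_{\min}\big(\nabla^2U(u)\big)-1,&q_2&=\min_{a\le|u-\xi|\le5}U(u)-U(\xi),\\q_3&=\min_{1\le|u-\xi|\le5}U(u)-W,&q_4&=2-|\xi-x_o|.\end{aligned}$$

The depth-$(k+1)$ confidence $m$ is $\max_\xi\min_iq_i(\xi)$, clipped to $[0,1]$. If $m=0$, set $f=x_o$. If $m>0$, let $f$ minimize $U$ on the closed ball $B(x_o,3)$.

This minimizer is unique. Indeed, take any $\xi$ whose four scores are positive. Then $B(\xi,1)\subset B(x_o,3)\subset B(\xi,5)$. By $q_2>0$, the minimum over $B(\xi,5)$ lies in the interior of $B(\xi,a)$, where $\nabla^2U\ge\kappa$ by $q_1>0$.

Only children in range can affect the message, before or after a single step. The construction commutes with orthogonal transformations, so $\varepsilon_j$ is isotropic and independent of $y_j$ given the diameters.

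Call a message *good* if $m=1$ and $|\varepsilon|\le a$. Measure the change of a message by

$$\delta=|m-m'|+\min(m,m')\,|f-f'|.$$

**Lemma 1.** *(i) If one child's message changes by $\delta$, the root's message changes by at most $d^3\delta$.*

*(ii) If the root takes a step, and $U<W$ at both its old and its new position, then its message has $\delta=0$.*

*Proof.* (i) As a function of $z-u$, $\psi(g)$ and its first three derivatives are $O(d^{3/2})$. Hence $U$, $\nabla U$ and $\nabla^2U$ change uniformly by at most $d^2\delta$, and $|m-m'|\le2d^2\delta$.

Suppose $m,m'>0$. Let $U'$ be the new potential, and let $\xi$ attain the maximum that defines $m$.

- If $|f'-\xi|<a$, then $\nabla U(f)=\nabla U'(f')=0$ and strong convexity give $\kappa|f-f'|\le|\nabla U(f')|\le d^2\delta$.
- Otherwise $m\le q_2(\xi)\le U(f')-U(\xi)\le2d^2\delta$, because $U'(f')\le U'(\xi)$. Then $m|f-f'|\le12d^2\delta$.

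(ii) Only $q_4$ depends on the root's position. If $q_3(\xi)>0$, neither position is at a distance in $[1,5]$ from $\xi$. The step has length at most $1$, so both distances are below $1$ or both exceed $5$. The clipped value of $\min_iq_i(\xi)$ is therefore unchanged for every $\xi$. Thus $m=m'$, and if $m>0$ both centers minimize $U$ on the same ball $B(\xi,5)$. ∎

From now on the root is at the origin.

**Lemma 2.** *Suppose that each child's message is good with probability at least $1-e^{-d}$, whatever its diameter. Then there is an event $\Omega$, of probability at least $1-e^{-d}$, on which the root's message is good and $\nabla^2U\ge2\kappa$ on $B(0,a)$. On $\Omega$, this remains true after adding one child with an arbitrary position and message. Furthermore,*

$$\mathbb P(U(0)\ge W)\le e^{-c_1\hat\varphi^3d},\qquad c_1=p/(50K^2).\tag{S3}$$

By induction, the hypothesis then holds at every depth.

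*Proof.* Let $U_g$ be the part of $U$ due to good children. Sums and integrals below run over good children in range. We use

$$g_j(u)=h_j+y_j\cdot(\varepsilon_j-u)+\tfrac12|\varepsilon_j-u|^2.$$

The variable $Y=-y\cdot\varepsilon/w$ satisfies $\mathbb Ee^{tY}\le e^{t^2/256}$. With $X=4+Y-h/w$, we have $(4w-g(0))/w\le X$ and $e^{X_+^2}-1\le e^{(4+Y)^2+X}$. Eq. (S2) then gives

$$I:=\int\Big(e^{(4w-g(0))_+^2/w^2}-1\Big)\le Cn.\tag{S4}$$

Let $\mathcal N$ be a $\frac12$-net of the unit sphere with at most $5^d$ points, so that $|v|\le2\max_{v'\in\mathcal N}v\cdot v'$ for all $v$. We define $\Omega$ by four conditions, each of which fails with probability at most $e^{-3d/2}$.

*(a) At most one child in range is not good.* The number of such children is Poisson with mean at most $e^{-d+O(\sqrt d)}$.

*(b) $\sum_j|\psi'(g_j(u))|\le Cnw$ for all $|u|\le a$.* Bound $|\psi'|$ by $(4w-g)_+$, and apply the net inequality to the sum of the $y_j$ over the nonzero terms. The left side is then at most

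$$\max_{v\in\mathcal N}\sum_j\big(4w-h_j-y_j\cdot(\varepsilon_j-2av)\big)_+.$$

For fixed $v$, the exponential formula and Eq. (S2) give $\mathbb E\exp(\text{sum}/w)\le e^{Cn}$. Markov's inequality and a union bound finish the estimate.

*(c) $|\nabla U_g(0)|\le Cnw/\sqrt K$.* Given $g_j(0)$, the direction of $z_j$ is uniform. For a unit vector $v$ and $t=1/(w\sqrt K)$,

$$\ln\mathbb Ee^{t\,v\cdot\nabla U_g(0)}\le\int\big(e^{t^2\psi'(g(0))^2}-1\big)\le I/K\le Cd.$$

We again use Markov's inequality and the net.

*(d) The sets $J_1=\{j:w\le g_j(0)\le2w\}$ and $J_2=\{j:0\le g_j(0)\le1\}$ satisfy $|J_1|\ge n/26$ and $|J_2|\ge\hat\varphi d/26$. For all unit vectors $v,v'$, a fraction at least $p$ of each set has $z_j\cdot v\ge5$ and $|z_j\cdot v'|\le8$.*

Chebyshev's inequality gives $|y\cdot\varepsilon|\le w/8$ with probability at least $\frac12$. Counting gaps in $[5w/4,7w/4]$ and in $[1/4,3/4]$ shows that the two Poisson means are at least $n/13$ and $\hat\varphi d/13$. The size bounds follow from the Poisson lower tail.

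Given the sizes, the directions of the $z_j$ are independent and uniform, and $|z_j|^2=d+O(1)$. For $L>d$ independent points, the Vapnik–Chervonenkis inequality [18] states that all half-spaces have empirical frequency within $\eta$ of their probability, except with probability at most

$$8\big(eL/(d+1)\big)^{d+1}e^{-L\eta^2/32}.$$

For $\eta=p/4$, $L\ge Kd/26$ and $K$ large, this is at most $e^{-2d}$. A coordinate of a uniform point on the sphere of radius $\sqrt d$ converges in law to $G$. Applying the inequality to three half-spaces gives the fraction $p$.

We now work on $\Omega$ and check the scores at $\xi=0$.

*Curvature.* We have

$$\nabla^2U_g=\sum_j\big[\psi''(g_j)(z_j-u)(z_j-u)^{\mathsf T}+\psi'(g_j)\mathbb 1\big].$$

Let $|u|\le a$ and apply (d) with $v'$ along $u$. The selected members of $J_1$ have $g_j(u)\in[0,3w]$ and $(z_j-u)\cdot v\ge4$. Together with (b), this gives $\nabla^2U_g\ge16pn/26-Cnw\ge3\kappa$.

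*Growth.* Let $|u|\le5$, and let $R_j\ge0$ be the remainder in the first-order expansion of $\psi$ about $g_j(0)$. Then

$$U_g(u)-U_g(0)=\sum_jR_j+u\cdot\nabla U_g(0)-\tfrac12|u|^2\sum_j|\psi'(g_j(0))|.$$

If $z_j\cdot u\ge5|u|$, then $g_j(u)\le g_j(0)-\frac52|u|$. For $j\in J_1$ this implies $R_j\ge|u|^2/2$. For $K$ large and $w$ small, (b)–(d) therefore give

$$U_g(u)-U_g(0)\ge3\kappa|u|^2-\kappa a|u|.$$

*Wall.* If $1\le|u|\le5$, the members of $J_2$ with $z_j\cdot u\ge5|u|$ have $g_j(u)\le-3/2$, hence $\psi(g_j(u))\ge1$. So $U_g(u)\ge p\hat\varphi d/26\ge W+1$.

Any other child adds a nonnegative term with gradient at most $8\sqrt d$ and Hessian at least $-7$. There are at most two such terms, while $\kappa$ is of order $d$. Hence $\nabla^2U\ge2\kappa$ on $B(0,a)$, and for $a\le|u|\le5$,

$$U(u)-U(0)\ge3\kappa|u|^2-2\kappa a|u|\ge\kappa a^2\ge1.$$

All four scores at $\xi=0$ are at least $1$, so $m=1$ and $|f|<a$.

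It remains to prove Eq. (S3). By Eq. (S4), $\mathbb Ee^{2U_g(0)/w^2}\le e^{Cn}$, so

$$\mathbb P\big(U_g(0)\ge W/2\big)\le\exp\Big(CKd-\frac{p\hat\varphi^3d}{30K^2}\Big).$$

A child that is not good contributes at most $C\sqrt d$ to $U(0)$, since $g(0)\ge-3|y|$. To contribute $W/2$ requires at least $W/(2C\sqrt d)$ such children. By the mean in (a), this has probability $\exp(-Wd^{1/2}/(4C))$ or less, and that exponent is of order $d^{3/2}$. Eq. (S3) follows for large $\hat\varphi_0$ and $d$. ∎

## S3. Standard dynamics

Let $M=\exp(d^{2/3})$. For a move in the tree, let $\delta$ be the resulting change of the root's depth-$k$ message. Give the move weight $\chi=1$ if it does not move the root and the root's message is good both before and after. Otherwise set $\chi=M$. Define

$$D_k=\sup_{\sigma_o}\ \mathbb E\sum_{\text{allowed moves}}\text{rate}\times\chi\,\delta^2.$$

Clearly $D_0\le M$.

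**Lemma 3.** $D_{k+1}\le\frac12D_k+128\,Me^{-c_1\hat\varphi^3d}$.

*Proof.* Consider first a step of the root, for which $\delta\le8$. By Lemma 1(ii), $\delta$ vanishes unless $U\ge W$ at the old or the new position. By detailed balance, these two alternatives are equally likely for an allowed step. Eq. (S3) gives the second term.

Every other move occurs in the subtree of a single child $j$. Let $\delta_j$ and $\chi_j$ be its change and weight in that subtree. By the Mecke formula, we may fix the subtree and the move, integrate over the separation $y$ of $j$, and treat the remaining children as an independent Poisson family. Let $\Omega$ refer to that family. Dropping the constraint between $j$ and the root can only increase the sum.

It suffices to show that this average of $\chi\delta^2$ is at most $\chi_j\delta_j^2/2$.

By Lemma 1(i), the complement of $\Omega$ contributes at most $e^{O(\sqrt d)}d^6Me^{-d}\delta_j^2\le\delta_j^2/4$. On $\Omega$, Lemma 2 gives $\chi=1$. If $\chi_j=M$, the contribution of $\Omega$ is at most $e^{O(\sqrt d)}d^6\delta_j^2\le M\delta_j^2/4$.

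The remaining case is $\Omega$ with $\chi_j=1$. The child's center moves from $y+\varepsilon$ to $y+\varepsilon'$, with $|\varepsilon|,|\varepsilon'|\le a$. Put $\zeta=\varepsilon'-\varepsilon$, so that $\delta_j=|\zeta|$. Let $\Psi$ and $\tilde\Psi$ be the child's terms in $U$ before and after the move, and let $f,f'$ be the corresponding centers of the root. Let $f_0$ be the center computed without this child.

All three centers lie in $B(0,a)$, where the potentials have Hessian at least $2\kappa$. On that ball the child's $g$ changes by at most $|y\cdot\zeta|+|\zeta|$. Since $0\le\psi''\le1$ and $|\psi'|\le7$,

$$2\kappa|f-f'|\le|\nabla\Psi(f)-\nabla\tilde\Psi(f)|\le C\sqrt d\,\big(|y\cdot\zeta|+|\zeta|\big).$$

If $\Psi(f_0)=\tilde\Psi(f_0)=0$, then $f=f'=f_0$, because both terms are nonnegative. A change therefore requires $h+y\cdot v<4w$ for $v=\varepsilon-f_0$ or $v=\varepsilon'-f_0$.

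Both vectors have norm at most $w$ and are independent of $y$. Bound each indicator by $e^{4-(h+y\cdot v)/w}$. Then apply the Cauchy–Schwarz inequality to the average over the direction of $y$, using $\mathbb E(y\cdot\zeta)^4\le12|\zeta|^4$. With Eq. (S2), we find

$$\int|f-f'|^2\le\frac{Cd\,n}{\kappa^2}|\zeta|^2\le\frac CK\,\delta_j^2.$$

For $K$ large this is at most $\delta_j^2/4$. ∎

*Proof of Theorem 1.* Take $k=d^2$. Lemma 3 gives $D_k\le257\,Me^{-c_1\hat\varphi^3d}$.

In the finite system, condition on particle 1 being large, an event that the dynamics preserves. Define its depth-$k$ message by the same recursion along non-backtracking paths of large spheres. The number of particles that can affect it has moments bounded uniformly in $N$, and $\delta$ is bounded. Small spheres can only block moves. Convergence to the Poisson tree therefore gives

$$\limsup_{N\to\infty}\ \mathbb E\sum_{\text{allowed moves}}\text{rate}\times\delta^2\le D_k.$$

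Likewise, the message is good with probability at least $1-e^{-d}-o_N(1)$.

Let $\Gamma(f)$ be the function $u\mapsto(1-|u-f|/a)_+$, normalized in $L^2(\mathbb T)$. The map $\Gamma$ has Lipschitz constant at most $(d+2)/a$, and $\Gamma(f)\perp\Gamma(f')$ when $|f-f'|\ge2a$. With $c=c_1/4$, the observable $F=m\Gamma(f)$ satisfies, for large $N$,

$$\mathcal E(F)\le\Big(\frac{d+2}{a}\Big)^2\,257\,Me^{-c_1\hat\varphi^3d}\le e^{-2c\hat\varphi^3d}.$$

Suppose that the message is good at times $0$ and $t$, and that $|x_1(t)-x_1(0)|\ge4a=K/(4\hat\varphi)$. Then $\|F(t)-F(0)\|^2=2$. Stationarity and Eq. (S1) give the displacement bound.

Finally, $4a<1\le r$, and $\sigma^d$ varies by at most a factor $3$ among large spheres. For all $t\le2e^{c\hat\varphi^3d}$ we thus have $Q(t)\ge1-e^{-1}-o(1)>e^{-1}$. ∎

## S4. SWAP dynamics

*Proof of Theorem 2.* Let $B$ and $B'$ be concentric cubes of sides $dr$ and $(d+2)r$, so that $|B'|\le e^2|B|$. Write $\pi(B)$ for $\pi(x_1\in B)$, and set $F=P_t\mathbf 1_{\{x_1\in B'\}}$. By translation invariance and Eq. (S1),

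$$q(t):=\mathbb P\big(|x_1(t)-x_1(0)|\le r\big)\le\frac{\mathbb E[F;\,x_1\in B]}{\pi(B)},\qquad\mathcal E(F)\le\frac{\pi(B')}{2t}.$$

Fix a ratio $\sigma_s/\sigma_{\max}<1$ such that $p_s=\mathbb P(\sigma\le\sigma_s)>0$. Let $H$ be the set of particles $j\ne1$ with $\sigma_j\le\sigma_s$ that could be inflated to $\sigma_{\max}$ without overlap.

As $N\to\infty$, each particle belongs to $H$ with limiting probability at least $\gamma=p_se^{-\mu}$. These events are asymptotically pairwise independent. Hence $|H|\ge\gamma N/2$ with probability $1-o_N(1)$.

Start from $\pi$ restricted to $\{x_1\in B,\ |H|\ge\gamma N/2\}$, and build a random path in two stages.

1. If $\sigma_1>\sigma_s$, exchange the diameter of particle 1 with that of a uniform member of $H$. This move is always allowed.
2. Let particle 1 attempt $L$ ordinary steps, with all other particles held fixed.

Each allowed exchange preserves $\pi$, and each partner is chosen with probability at most $2/(\gamma N)$. After stage 1, the law is thus at most $\Lambda\pi$, with $\Lambda=1+2/\gamma$. Each attempted step preserves this bound.

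It follows that each of the $L+1$ increments of $F$ has second moment at most $2\Lambda\mathcal E(F)$. The starting measure has mass at most $\pi(B)$. By the Cauchy–Schwarz inequality, the integrated change of $F$ along the path is at most $e(L+1)\pi(B)\sqrt{\Lambda/t}$.

A first rejection requires the unobstructed walk to land within $(\sigma_s+\sigma_{\max})/2$ of the shifted center of another particle. Given $x_1\in B$, the probability of a rejection is therefore at most

$$2L\rho V\big((\sigma_s+\sigma_{\max})/2\big)\le Le^{-c'd},$$

for some $c'>0$ that depends only on the size distribution.

Without rejections, particle 1 is translated by a sum of $L$ independent steps. A log-concave density on the line is bounded by its inverse standard deviation [19], so this sum has density at most $(\sqrt{12}/\ell\sqrt L)^d$.

Since $\pi$ is uniform on allowed positions, the final law on this event is at most $\Lambda|B|(\sqrt{12}/\ell\sqrt L)^d\,\pi$. Using $\mathbb EF=\pi(B')$, we obtain

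$$q(t)\le o_N(1)+Le^{-c'd}+e(L+1)\sqrt{\frac\Lambda t}+e^2\Lambda\Big(\frac{\sqrt{12}\,dr}{\ell\sqrt L}\Big)^d.$$

Choose $L=\lceil12(dr/\ell)^2e^{2\mu/d+2}\rceil=O(d^{22})$, which makes the last term $O(e^{-d})$. At $t=d^{50}e^\mu$, the third term is $O(d^{-3})$. Since $Q(t)\le q(t)\,\sigma_{\max}^d/\langle\sigma^d\rangle=O(d)\,q(t)$, we conclude that $Q(t)\le e^{-1}$. ∎

*Proof of Theorem 3.* Theorem 2 gives the upper bound.

For the lower bound, include both species in the tree and give every small vertex the message $(0,x)$. The potential $U$ still involves only large children, so Lemmas 1 and 2 are unchanged for a large root.

As $N\to\infty$, exchanges between two members of a finite neighborhood have vanishing rate. Every other exchange acts on that neighborhood by changing the species of at most one vertex. We include these changes among the moves in $D_k$, with $\chi=M$ when the root changes species. The supremum in $D_k$ now runs over both species.

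A small sphere has room to become large with probability $e^{-\mu+o(1)}$, and every particle takes part in exchange attempts at total rate $2$. A large root must find a small partner with room, and a small root must itself have room. The mean rate at which the root changes species is thus at most $3e^{-\mu}$, and each such change has $\delta\le1$.

For moves below the root, the proof of Lemma 3 uses only the old and new messages of the child and their independence from $y$. It therefore still applies. A small child changes its message only by changing species, so that $\chi_j=M$. That case uses only the bound $e^{O(\sqrt d)}$ on the number of children in range, which holds for both species. Hence

$$D_{k+1}\le\tfrac12D_k+128\,Me^{-c_1\hat\varphi^3d}+3Me^{-\mu}.$$

Enlarge $\hat\varphi_0$ so that $c_1\hat\varphi_0^2\ge2$. At depth $k=d^2$, the observable $F=m\Gamma(f)$ then has $\mathcal E(F)\le e^{-\mu+O(d^{2/3})}$, now without conditioning on the species of particle 1.

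If particle 1 is large with a good message at time $0$ and small at time $t$, then $\|F(t)-F(0)\|^2=1$. Arguing as in Section S3,

$$\mathbb P\big(1\text{ is large at time }0,\ |x_1(t)-x_1(0)|\ge4a\big)\le3e^{-d}+t\,e^{-\mu+O(d^{2/3})}.$$

The large species has a fixed positive number fraction and carries a fraction $1-o(1)$ of the particle volume. Therefore $\ln\tau_\alpha^{\rm swap}\ge\mu-O(d^{2/3})=(\hat\varphi+o(1))d$. ∎
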